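\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks[4]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\NN}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Qab}{\mathbb Q^{\mathrm{ab}}}
\newcommand{\E}{\mathbb E}
\newcommand{\T}{\mathrm T}
\newcommand{\ii}{\mathrm i}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}
\title{Zagier's Fifth Example in Every Even Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cao, Rosengren and Wang proved that the two Nahm sums in Zagier's fifth rank two example are modular. We extend this example to every even rank. For each $r\ge1$ we give a matrix of rank $2r$ together with $r+1$ modular Nahm sums, and we evaluate these sums as theta series divided by an eta product. When $r$ is not divisible by $3$, we prove that the matrix has no other modular triples. The construction also attaches a modular Nahm sum to every Dynkin diagram of type $ADET$.
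\end{abstract}

\maketitle

\section{Introduction and Main Results}

The Rogers--Ramanujan identities \cite{Rogers}
\[
\sum_{n\ge0}\frac{q^{n^2}}{(q;q)_n}=\frac1{(q,q^4;q^5)_\infty},\qquad
\sum_{n\ge0}\frac{q^{n^2+n}}{(q;q)_n}=\frac1{(q^2,q^3;q^5)_\infty}
\]
show that a $q$-hypergeometric series can be modular up to a power of $q$. As usual, $(a;q)_n:=\prod_{k=0}^{n-1}(1-aq^k)$, and several arguments indicate a product. We write $\NN=\{0,1,2,\dots\}$ and $(q;q)_m=\prod_j(q;q)_{m_j}$ for a vector $m$. The sum of the entries of a vector $X$ is denoted by $\overline X$. Further, $\one=(1,\dots,1)^\T$, the standard basis vectors are $e_1,e_2,\dots$, and $e_0=0$.

Nahm's problem asks for which rational $A,B,C$, with $A$ positive definite, the series
\[
f_{A,B,C}(q):=\sum_{n\in\NN^d}\frac{q^{\frac12n^\T An+n^\T B+C}}{(q;q)_n},\qquad q=e^{2\pi\ii\tau},
\]
is modular. By this we mean invariant under a subgroup of finite index in $\mathrm{SL}_2(\Z)$ and meromorphic at the cusps; nonzero weights cannot occur \cite[Corollary 3.2]{VZ}. In that case $(A,B,C)$ is called a modular triple.

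Zagier \cite{Zagier} solved the problem in rank one and listed eleven examples in rank two. The last to be confirmed was the fifth,
\begin{equation}\label{ex5}
A=\begin{pmatrix}1/3&-1/3\\-1/3&4/3\end{pmatrix},\qquad
B\in\left\{\begin{pmatrix}1/2\\0\end{pmatrix},\begin{pmatrix}-1/6\\2/3\end{pmatrix}\right\},
\end{equation}
whose evaluation is the main theorem of Cao, Rosengren and Wang \cite{CRW}. Vlasenko and Zwegers \cite{VZ} reported that this matrix admits no other vector, and Hakimoglu-Brown \cite{HB} has since given a computer-assisted classification of all modular triples of rank two. Cao and Wang \cite{CW3,CW4} obtained examples of ranks three and four by lifting and dualizing those of Zagier. Recent results in arbitrary rank concern other matrices, such as the tadpole Cartan matrix \cite{CTW} and the inverse Cartan matrix of type $D$ \cite{WW}.

Our aim is to place \eqref{ex5} in a family of unbounded rank and to solve Nahm's problem for this family as far as possible. Let $G$ be a symmetric $r\times r$ matrix with entries in $\NN$ such that $K_+:=2I+G$ is invertible. Put
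\[
K:=2I-G,\qquad M:=KK_+^{-1},\qquad A_G:=\begin{pmatrix}M&-M\\-M&M+I\end{pmatrix}.
\]
The matrix $A_G$ is positive definite exactly when all eigenvalues of $G$ lie in $(-2,2)$. For $w\in\Q^r$ let
\[
B(w):=\begin{pmatrix}\frac12\one+2K_+^{-1}(w-\one)\\-2K_+^{-1}(w-\one)\end{pmatrix},\qquad
\kappa(w):=\tfrac12(w-\one)^\T K_+^{-1}(w-\one).
\]
We start from a formula that halves the rank. The case $G=(1)$ is \cite[Lemma 3.1]{CRW}.

\begin{theorem}\label{thm-red}
If $A_G$ is positive definite, then
\[
f_{A_G,B(w),\kappa(w)}(q)=\frac1{(q;q)_\infty^r}\sum_{m\in\NN^r}\frac{q^{\frac12m^\T Km+w^\T m}}{(q^2;q^2)_m}
\sum_{y\in w+\one+Gm+2\Z^r}q^{\frac12y^\T K_+^{-1}y}.
\]
\end{theorem}

Now take the tadpole diagram $T_r$. Thus $G_{ij}=1$ if $|i-j|=1$ or $i=j=r$, and $G_{ij}=0$ otherwise. We write $A^{(r)}$ for $A_G$ and put $N:=2r+3$. For $0\le s\le r$ define
\[
B_s:=B(e_r-e_s),\qquad C_s:=\kappa(e_r-e_s)+\frac s2+\frac13-\frac{(s+1)^2}N-\frac r8.
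\]
Let $\eta(\tau)=q^{1/24}(q;q)_\infty$ and $\psi(k)=\frac2{\sqrt3}\sin\frac{\pi k}3\in\{0,\pm1\}$.

\begin{theorem}\label{thm-eval}
For all $r\ge1$ and $0\le s\le r$ we have
\[
f_{A^{(r)},B_s,C_s}(q)=\frac1{\eta(\tau)^r\eta(2\tau)^r}
\sum_{\substack{X,Y\in\Z^r\\X_j+Y_j\equiv r-j\ (\mathrm{mod}\ 2)}}\psi(s+1-\overline X)\,q^{E_s(X,Y)},
\]
where
\[
E_s(X,Y)=\frac{X^\T X+Y^\T Y}2+\frac{(s+1-\overline X)^2}3-\frac{\overline Y^{\,2}}{2r+1}-\frac{(s+1)^2}N.
\]
In particular, $(A^{(r)},B_s,C_s)$ is a modular triple of rank $2r$.
\end{theorem}

For $r=1$ we recover \eqref{ex5}, with $C_0=1/120$ and $C_1=3/40$. For $r=2$ we have $M=\frac15\left(\begin{smallmatrix}7&-4\\-4&3\end{smallmatrix}\right)$ and, for instance, $B_2=\frac1{10}(-3,1,8,4)^\T$ and $C_2=41/420$. Together with known character formulas, these theorems cover every admissible $G$.

\begin{corollary}\label{cor-ADET}
Whenever $A_G$ is positive definite, $(A_G,B(0),C)$ is a modular triple for some $C$.
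\end{corollary}

Most of the paper is devoted to the converse of Theorem \ref{thm-eval}.

\begin{theorem}\label{thm-class}
Suppose that $3\nmid r$, and let $B\in\Q^{2r}$ and $C\in\Q$. Then $(A^{(r)},B,C)$ is a modular triple if and only if $(B,C)=(B_s,C_s)$ for some $0\le s\le r$.
\end{theorem}

As in \cite{Zagier,VZ,HB}, we use the asymptotic expansion at $q=1$. Those works eliminate variables from its first few coefficients. To treat unbounded rank, we show instead that a Galois conjugate of the whole expansion diverges unless $B$ satisfies integrality and positivity conditions. We have not proved the converse when $3\mid r$; see Section \ref{sec-remarks}.

\section{Proofs of Theorems \ref{thm-red} and \ref{thm-eval}}

We may assume that $0<q<1$.

\begin{proof}[Proof of Theorem \ref{thm-red}]
We complete a theta function, as in \cite{CRW}. For $0<|z|<1$, Euler's identities and the Jacobi triple product identity give
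\[
\sum_{i,j\ge0}\frac{q^{j(j+1)/2}z^{i-j}}{(q;q)_i(q;q)_j}
=\frac{(-z,-q/z;q)_\infty}{(z^2;q^2)_\infty}
=\frac1{(q;q)_\infty}\sum_{n\in\Z}z^n\sum_{m\ge0}\frac{q^{(n-2m)(n-2m-1)/2}}{(q^2;q^2)_m}.
\]
Let $b$ be the upper half of $B(w)$. The exponent in the Nahm sum at $(i,j)\in\NN^r\times\NN^r$ is $\frac12n^\T Mn+b^\T n+\frac12j^\T(j+\one)+\kappa(w)$, where $n=i-j$. We fix $n$ and use the above identity in each coordinate. Since $M+I=4K_+^{-1}$, the new exponent is
\[
\tfrac12n^\T Mn+b^\T n+\tfrac12(n-2m)^\T(n-2m-\one)+\kappa(w)
=\tfrac12y^\T K_+^{-1}y+\tfrac12m^\T Km+w^\T m,
\]
where $y=2n+w-\one-K_+m$.
\end{proof}

For the tadpole we expand products of theta functions in $q$-Hermite polynomials. This method goes back to Rogers \cite{Rogers} and was developed by Cherednik and Feigin \cite{CF}. Define $H_m$ by
\begin{equation}\label{gen}
\sum_{m\ge0}\frac{H_m(z)t^m}{(q^2;q^2)_m}=\frac1{(tz,t/z;q^2)_\infty}.
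\end{equation}
With $\mathrm{CT}$ denoting the constant term on $|z|=1$, one has \cite[\S13.1]{Ismail}
\begin{gather}
(z+z^{-1})H_m=H_{m+1}+(1-q^{2m})H_{m-1},\label{rec}\\
\tfrac12\mathrm{CT}\,(q^2,z^2,z^{-2};q^2)_\infty H_mH_n=\delta_{mn}(q^2;q^2)_m.\label{orth}
\end{gather}
For $\varepsilon\in\Z/2\Z$ and $\sigma\in\Z$ we put
\begin{gather*}
\chi_\varepsilon(z):=\frac1{(q^2;q^2)_\infty}\sum_{X\equiv\varepsilon}q^{X^2/2}z^X,\qquad
U_\sigma(z):=\frac{z^\sigma-z^{-\sigma}}{z-z^{-1}},\\
Df(z):=\frac{zf(z/q)-z^{-1}f(qz)}{z-z^{-1}},\qquad
\mathcal J(f):=\frac12\mathrm{CT}\,\frac{(q^2,z^2,z^{-2};q^2)_\infty}{(qz,q/z;q^2)_\infty}f(z).
\end{gather*}
Note that
\begin{equation}\label{shift}
\chi_\varepsilon(q^{\pm1}z)=q^{-1/2}z^{\mp1}\chi_{\varepsilon+1}(z).
\end{equation}

\begin{lemma}
Let $G$ be the tadpole, $p\in\NN^r$ and $m_0=0$. Then
\begin{align}
\sum_{\substack{m\in\NN^r\\m_j-m_{j-1}\equiv\varepsilon_j}}\frac{q^{\frac12m^\T Km+m_r-p^\T m}}{(q^2;q^2)_m}
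&=\mathcal J(D^{p_r}\chi_{\varepsilon_r}\cdots D^{p_1}\chi_{\varepsilon_1}),\label{chain}\\
\mathcal J(U_\sigma\chi_{\varepsilon_1}\cdots\chi_{\varepsilon_r})
&=\frac{q^{-1/3}}{(q^2;q^2)_\infty^r}\sum_{X_j\equiv\varepsilon_j}\psi(\sigma-\overline X)q^{\frac12X^\T X+\frac13(\sigma-\overline X)^2},\label{JU}
\end{align}
where each $D$ acts on everything to its right.
\end{lemma}

\begin{proof}
Applying $D$ to \eqref{gen} replaces $t$ by $t/q$, so $DH_m=q^{-m}H_m$. By \eqref{gen} and \eqref{orth}, $\mathcal J(H_m)=q^m$. We also have
\[
\chi_\varepsilon H_m=\sum_{n\ge0,\ n\equiv m+\varepsilon}\frac{q^{(n-m)^2/2}}{(q^2;q^2)_n}H_n.
\]
For $m=0$, comparing coefficients of $z^{\pm X}$ reduces this to the Durfee rectangle identity $\sum_kq^{2k(k+X)}/((q^2;q^2)_k(q^2;q^2)_{k+X})=1/(q^2;q^2)_\infty$. Both sides satisfy \eqref{rec} in $m$, because $2m+\frac12(n-m+1)^2=2n+\frac12(n-m-1)^2$. Since $m^\T Km=\sum_j(m_j-m_{j-1})^2$, iterating these three facts proves \eqref{chain}. All the expansions in $H_n$ so obtained converge locally uniformly for $z\ne0$.

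The quintuple product identity can be written as
\[
\Omega(z):=(z-z^{-1})\frac{(q^2,q^2z^2,q^2z^{-2};q^2)_\infty}{(qz,q/z;q^2)_\infty}=\sum_{k\in\Z}\psi(k)q^{(k^2-1)/3}z^k.
\]
If $f(z)=f(1/z)$, then $\mathcal J(U_\sigma f)=\frac12\mathrm{CT}\,(z^{-\sigma}-z^\sigma)\Omega f=\mathrm{CT}\,z^{-\sigma}\Omega f$. This gives \eqref{JU}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-eval}]
Take $w=e_r-e_s$ in Theorem \ref{thm-red}, and fix the parities $\varepsilon_j$ of $m_j-m_{j-1}$. After alternating the signs of the coordinates, the quadratic form of $K_+$ becomes $x^\T x+2\overline x^{\,2}$ in the successive differences $x$. Hence the unimodular substitution $Y_j=\sum_{i\ge j}(-1)^iy_i$ gives
\[
y^\T K_+^{-1}y=Y^\T Y-\frac{2\overline Y^{\,2}}{2r+1}.
\]
The condition on $y$ becomes $Y_j\equiv\varepsilon_j'+r-j$, where $\varepsilon_j'=\varepsilon_j+1$ for $j\le s$ and $\varepsilon_j'=\varepsilon_j$ for $j>s$.

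By \eqref{chain} and \eqref{shift}, the sum over $m$ equals $q^{-s/2}\mathcal J(U_{s+1}\chi_{\varepsilon_1'}\cdots\chi_{\varepsilon_r'})$. We insert \eqref{JU} and sum over $\varepsilon$ to obtain the stated identity. Finally,
\begin{equation}\label{square}
\tfrac12X^\T X+\tfrac13(\sigma-\overline X)^2=\frac{\sigma^2}N+\tfrac12(X-X_0)^\T\bigl(I+\tfrac23\one\one^\T\bigr)(X-X_0),\qquad X_0=\frac{2\sigma}N\one.
\end{equation}
Thus $E_s$ is a positive definite quadratic form in $(X-X_0,Y)$, with $\sigma=s+1$. The sum in the theorem is a theta series of weight $r$ with periodic coefficients, so the quotient is modular.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-ADET}]
The Nahm sum factors over the components of the graph of $G$. A connected graph of norm less than $2$ has type $A$, $D$, $E$ or $T$ \cite[Chapter 1]{GHJ}. Type $T$ is the case $s=r$ of Theorem \ref{thm-eval}. In types $ADE$, the parafermionic character formula \cite{Georgiev,BKP} provides $c\in\Q$ such that, for every $\varepsilon\in(\Z/2\Z)^r$, the series $q^c\sum_{m\equiv\varepsilon}q^{m^\T Km/4}/(q;q)_m$ is $\eta^r$ times a string function of the level two vacuum module. It is therefore modular of weight zero \cite{KP}. Replace $q$ by $q^2$ and apply Theorem \ref{thm-red}, whose inner sum has weight $r/2$ and depends only on $m$ modulo $2$.
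\end{proof}

\section{Proof of Theorem \ref{thm-class}}

Throughout this section $\gcd(N,6)=1$ and $q=e^{-h}$. We put
\[
\theta:=\frac\pi N,\qquad d_j:=\frac{\sin(j+1)\theta}{\sin\theta},
\]
so that $d_0=1$, $d_{r+1}=d_r$ and $d_j^2=1+d_{j-1}d_{j+1}$. Every real element of the maximal abelian extension $\Qab$ is totally real.

We recall \cite[Theorem 2.3 and Corollary 3.2]{VZ}. Let $Q$ be the unique solution of $1-Q_i=\prod_jQ_j^{A_{ij}}$ with all $Q_i\in(0,1)$. As $h\to0^+$,
\begin{equation}\label{asy}
f_{A,B,0}(e^{-h})\sim\beta_Ae^{\alpha_A/h}\prod_iQ_i^{B_i}\Bigl(1+\sum_{n\ge1}a_n(B)h^n\Bigr).
\end{equation}
Here $\alpha_A,\beta_A>0$ depend only on $A$, and the $a_n$ are polynomials. The polynomial $a_1$ is quadratic, with leading part $\frac12B^\T(A+\diag\frac{Q_i}{1-Q_i})^{-1}B$. If $(A,B,C)$ is modular, the series in parentheses equals $e^{Ch}$.

Our first lemma shows that Theorem \ref{thm-red} applies to every modular triple.

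\begin{lemma}\label{lem-half}
If $(A^{(r)},B,C)$ is modular, then $B=B(e_r-p)$ for some $p\in\Q^r$ with $\prod_jd_j^{p_j}\in\Qab$.
\end{lemma}

\begin{proof}
Write $B=B(e_r-p)+\binom0\mu$ with $p,\mu\in\Q^r$. Put $t_j=(1-d_j^{-2})^{1/2}$ for $1\le j\le r$. Coordinatewise, $\log t=-\frac12K\log d$ and $\log((1-t^2)/t)=-\frac12K_+\log d$. It follows that $Q=(1-t,\,t/(1+t))$ for the matrix $A^{(r)}$.

By the unbounded denominators theorem \cite{CDT}, a modular function that is holomorphic on the upper half-plane and has integer Fourier coefficients belongs to a congruence subgroup. Its coefficients at the cusp $0$ then lie in $\Qab$ \cite[\S6.2]{Shimura}. Comparing \eqref{asy} for $B$ and $B_0$, we get
\[
\prod_jd_j^{p_j}\Bigl(\frac{t_j}{1+t_j}\Bigr)^{\mu_j}\in\Qab.
\]
It remains to show that $\mu=0$.

Let $z_j=(1+t_j)/(1-t_j)>1$. Since $(t_j/(1+t_j))^2=(d_j^2-1)/z_j$, we have $\prod_jz_j^{n_j}\in\Qab$ for some positive multiple $n\in\Z^r$ of $\mu$. For $\sigma\in\operatorname{Gal}(\overline\Q/\Qab)$ put $\epsilon_j(\sigma)=\sigma(t_j)/t_j=\pm1$. Then $\sigma(z_j)=z_j^{\epsilon_j(\sigma)}$, so
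\[
\sum_jn_j\log z_j\,(\epsilon_j(\sigma)-1)=0.
\]
By linear independence of characters, it suffices to prove that $1,\epsilon_1,\dots,\epsilon_r$ are distinct.

The conjugates of $t_j^2$ are
\[
1-\frac{\sin^2\pi x}{\sin^2(j+1)\pi x}=\frac{\sin j\pi x\,\sin(j+2)\pi x}{\sin^2(j+1)\pi x},\qquad x=\frac\nu N\in(0,\tfrac12),\quad\gcd(\nu,N)=1.
\]
The one with $\nu=r+1$ is negative. Hence $t_j\notin\Qab$ and $\epsilon_j\ne1$. If $\epsilon_i=\epsilon_j$, then $t_it_j\in\Qab$, so corresponding conjugates of $t_i^2$ and $t_j^2$ have the same sign. This sign is $-1$ raised to the power $\lfloor(j+2)x\rfloor-\lfloor jx\rfloor\in\{0,1\}$. In terms of fractional parts we obtain
\[
\{jx\}+\{-(j+2)x\}+\{-ix\}+\{(i+2)x\}=2,
\]
and this also holds with $x$ replaced by $1-x$.

We now use a theorem of Shioda and Aoki \cite{Shioda,Aoki}: if $\gcd(N,6)=1$ and four nonzero residues $a_k$ modulo $N$ satisfy $\sum_k\{\nu a_k/N\}=2$ for all units $\nu$, then they form two pairs with sum zero. Here this means that $N$ divides $2$, $j-i$ or $i+j+2$. As $i+j+2<N$, we get $i=j$.
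\end{proof}

For $p\in\Q^r$ let
\[
\Phi(p):=\sum_{m\in\NN^r}\frac{q^{\frac12m^\T Km+m_r-p^\T m}}{(q^2;q^2)_m}.
\]
This is a Nahm sum in base $q^2$ with matrix $K/2$ and $Q_j=d_j^{-2}$. By \eqref{asy},
\[
\Phi(p)/\Phi(0)\sim R_p(h)\prod_jd_j^{p_j},\qquad R_p(h)=1+\sum_{n\ge1}c_n(p)h^n,
\]
with polynomials $c_n$. By Poisson summation, the inner sum in Theorem \ref{thm-red} is independent of $m$ and $w$ up to a uniform, exponentially small relative error. Comparing with $B_0$, we see that
\begin{equation}\label{pure}
\text{if $(A^{(r)},B(e_r-p),C)$ is modular, then $R_p(h)=e^{\gamma h}$ with $\gamma\in\Q$.}
\end{equation}

We need a formula for $R_p$ to all orders. Write $\sinh(\lambda t/2)/\sinh(t/2)=\sum_ms_m(\lambda)t^m$ and define the formal series
\begin{equation}\label{Sdef}
S_\lambda(x):=\exp\sum_{m\ge0}s_m(\lambda)h^m\partial_x^m\log\sinh x=(\sinh x)^\lambda(1+O(h^2)).
\end{equation}
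For $\lambda\in\NN$ this is the entire function $\prod_{i=1}^\lambda\sinh(x+(i-\frac{\lambda+1}2)h)$.

Let $W$ be a Brownian bridge on $[0,N/2]$, so that $\Cov(W(s),W(t))=s(1-2t/N)$ for $s\le t$. Let $\widetilde W$ be an independent standard Brownian motion. Only their values on $\frac12\Z$ will be used. We write $W(I)$ for the increment over an interval $I$, and put $I_l=[l-\frac12,l+\frac12]$ and $J_l=[l,l+\frac12]$. For $a$ prime to $N$ set
\begin{gather}
y_l=\ii la\theta+\sqrt h\,W(l),\qquad x_I=\ii a\theta+\sqrt h\,\frac{W(I)+\ii\widetilde W(I)}{|I|},\nonumber\\
Z_a(h):=\E\Biggl[\prod_{l=1}^{r+1}\sinh x_{J_l}\prod_{l=2}^{r+1}\frac{S_{p_{l-1}}(y_l)}{S_{p_{l-1}+1}(x_{I_l})}\Biggr].\label{Z}
\end{gather}
The expectation is taken termwise in the expansion in $\sqrt h$. The coefficients of $Z_a(h)/Z_a(0)$ are polynomials over $\Q$ in $p$ and the numbers $\coth(\ii la\theta)$. Hence this series is the image of $Z_1(h)/Z_1(0)$ under the automorphism $e^{2\ii\theta}\mapsto e^{2\ii a\theta}$.

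\begin{lemma}\label{lem-model}
We have $R_p(h)=e^{h/N-h\overline p/2}Z_1(h)/Z_1(0)$.
\end{lemma}

\begin{proof}
The coefficients on both sides are polynomials in $p$, so we may assume that $p\in\NN^r$. Put $\chi=\chi_0+\chi_1$, $z=e^x$ and $Y_l=lx+h\partial_x$, so that $e^{\pm Y_l}f(x)=e^{\pm lx+lh/2}f(x\pm h)$. By \eqref{shift},
\[
D(\chi^{l-1}f)=e^{-h/2}\chi^{l-1}L_lf,\qquad L_l:=(\sinh x)^{-1}\sinh Y_l.
\]
So \eqref{chain} gives $\Phi(p)=e^{-h\overline p/2}\mathcal J(\chi^r\Psi)$, where $\Psi=L_{r+1}^{p_r}\cdots L_2^{p_1}1$ is a finite combination of the $U_\sigma$ over $\Z[q^{\pm1/2}]$.

Sum \eqref{JU} over $\varepsilon$ and apply Poisson summation, using \eqref{square}. The frequencies are $\pm(\nu+\frac16\one)$ with $\nu\in\Z^r$. There the dual form $I-\frac2N\one\one^\T$ takes the value
\[
\frac r{12N}+\nu^\T\nu+\frac{\overline\nu-2\overline\nu^{\,2}}N\ge\frac r{12N}+\frac2N\nu^\T\nu.
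\]
Thus $\nu=0$ dominates, and $\mathcal J(\chi^rU_\sigma)=c(h)(e^{-h\sigma^2/N}\sin\sigma\theta+O(e^{-\delta/h}))$ with $\delta>0$ and $c(h)$ independent of $\sigma$. Consequently
\begin{equation}\label{heat}
\frac{\Phi(p)}{\Phi(0)}\sim\frac{e^{h/N-h\overline p/2}}{\sinh\ii\theta}\,e^{-h\partial_x^2/N}(\Psi\sinh x)\Big|_{x=\ii\theta}.
\end{equation}

Next we compute the powers of $L_l$; compare Cooper's formula for iterated Askey--Wilson operators \cite{Cooper}. Define $\Op_l[e^{ny}\varphi(x)]=e^{nY_l/2}\varphi(x)e^{nY_l/2}$ and extend linearly. Then
\[
e^{\pm Y_l}\Op_l[F]=\Op_l[e^{\pm y}F(x\pm\tfrac h2,y)],\qquad e^{\pm x}\Op_l[F]=\Op_l[e^{\pm x}F(x,y\mp\tfrac h2)].
\]
Let $F_n=S_n(y)/S_{n+1}(x)$ and $u=(n+1)h/2$. By these rules, both $\sinh Y_l\,\Op_l[F_n]$ and $\sinh x\,\Op_l[F_{n+1}]$ have the symbol
\[
\frac{S_n(y)}{S_{n+2}(x)}(\sinh x\sinh y\cosh u-\cosh x\cosh y\sinh u).
\]
Induction gives $L_l^n=\Op_l[F_n]\circ\sinh x$, and hence
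\begin{equation}\label{ops}
\Psi\sinh x=\sinh x\,\Op_{r+1}[F_{p_r}]\sinh x\cdots\Op_2[F_{p_1}]\sinh x.
\end{equation}

Finally we apply Wick's theorem. For operators $O_i=\alpha_ix+\beta_ih\partial_x$ and $\alpha=\sum_i\alpha_i$,
\[
e^{-h\partial_x^2/N}e^{O_n}\cdots e^{O_1}1=\exp\Bigl(\alpha x+h\sum_{i>j}\beta_i\alpha_j+\frac h2\sum_i\alpha_i\beta_i-\frac{h\alpha^2}N\Bigr).
\]
This is a Gaussian moment generating function. In units of $h$, two occurrences of $x$ have covariance $-2/N$, and $Y_k,Y_l$ with $k\le l$ have covariance $k-2kl/N$. The covariance of $Y_l$ and $x$ is $\epsilon-2l/N$, where $\epsilon=1,\frac12,0$ according as $x$ stands to the right of $Y_l$, in the same factor, or to its left. The variables in \eqref{Z} have exactly these covariances. Differentiating in the parameters extends the identity from exponentials to polynomials in $x$. It then extends to \eqref{ops}, since each power of $h$ involves only finitely many derivatives at $\ii\theta$. So the last factor in \eqref{heat} is $Z_1(h)$.
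\end{proof}

The next lemma is a version of Darboux's method for Gaussian expectations.

\begin{lemma}\label{lem-div}
Let $\xi$ be a standard Gaussian vector in $\mathbb R^d$, let $\lambda\in\mathbb R\setminus\NN$, and let $0<|\rho|<\varrho$. Let $F(\zeta;h)$ be a finite product of factors $\sum_m\varphi_m(L(\zeta))h^m$. In each factor, assume that $L$ is a complex linear form with $|L(\zeta)|\le|\zeta|$ for real $\zeta$, and that $\varphi_m$ is holomorphic and $O(m!\varrho^{-2m})$ on the disc $|u|\le\varrho$. Let $\beta$ be holomorphic on this disc. If $\beta(\rho)F(\rho e_1;0)\ne0$, then the series
\[
\sum_nb_nh^n:=\E\Bigl[F(\zeta;h)\cdot\beta(h\partial_{\zeta_1})(1-\zeta_1/\rho)^\lambda\Big|_{\zeta=\sqrt h\xi}\Bigr]
\]
has radius of convergence zero.
\end{lemma}

\begin{proof}
Put $J=j+2m$ and $\omega(j,m)=J!/(j!\,m!\,2^m)$, and write
\[
R(u,h):=\beta(u)\,\E F(ue_1+\sqrt h\xi;h)=\sum_{j,m\ge0}r_{j,m}\,\omega(j,m)u^jh^m.
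\]
By Cauchy's estimates, $F$ is a sum of terms consisting of $h^{m'}$, a product of $n'$ of the forms $L$, and a coefficient $O(m'!\varrho^{-n'-2m'})$. In the expectation of a product of $j+2m$ forms, the coefficient of $u^jh^m$ has modulus at most $\binom{j+2m}j\E|\xi|^{2m}=O((1+m)^d\omega(j,m))$. Moreover $\omega(j+j',m+m')\ge m'!\,\omega(j,m)$, and the number of terms contributing to $r_{j,m}$ is polynomial in $J$. Hence $r_{j,m}=O((1+J)^c\varrho^{-J})$ for some $c$.

Write $(1-x)^\lambda=\sum t_nx^n$. Since $\lambda\notin\NN$, we have $|t_n|\asymp(n+1)^{-\lambda-1}$ and $t_{n+1}/t_n\to1$. Let $\mathcal L$ be the linear map $\sigma^n\mapsto n!\,t_n\rho^{-n}$. Then $\beta(h\partial_{\zeta_1})(1-\zeta_1/\rho)^\lambda=\mathcal L[\beta(h\sigma)e^{\sigma\zeta_1}]$. Shifting the Gaussian gives $\sum b_nh^n=\mathcal L[e^{h\sigma^2/2}R(h\sigma,h)]$. With $T_n=(2n)!\,t_{2n}\rho^{-2n}/(2^nn!)$, this says
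\[
\frac{b_n}{T_n}=\sum_{j+m\le n}r_{j,m}\rho^J\,\frac{t_{2n-J}}{t_{2n}}\,\pi_n(j,m),\qquad
\pi_n(j,m)=\frac{2^jn!}{(n-j-m)!\,j!\,m!}\binom{2n}J^{-1}.
\]
Expanding $(1+2x+x^2)^n$ shows that $\pi_n(j,m)\le1$. As $n\to\infty$, $\pi_n(j,m)$ tends to $1$ if $m=0$ and to $0$ otherwise. Also $t_{2n-J}/t_{2n}=O((1+J)^{|\lambda+1|})$ uniformly in $n$. By dominated convergence, $b_n/T_n\to R(\rho,0)\ne0$. Since $|T_n|^{1/n}\to\infty$, the lemma follows.
\end{proof}

To apply this to \eqref{Z}, we must choose $a$ so that one singularity is nearer than all the others. Let $\|x\|$ be the distance from $x$ to $N\Z$. For $2\le l\le r$ put
\[
g_l=\gcd(l,N),\quad\alpha_l=\frac l{g_l},\quad\beta_l=\frac{N-2l}{g_l},\quad n_l=\frac N{g_l}=2\alpha_l+\beta_l,\quad\Lambda_l=\alpha_l\beta_l.
\]
Note that $\beta_l$ is odd, $n_l\ge5$ and $\Lambda_l\ge2$.

\begin{lemma}\label{lem-sieve}
Let $\emptyset\ne\mathcal N\subseteq\{2,\dots,r\}$ and $\Lambda=\max_{l\in\mathcal N}\Lambda_l$. There exist $k\in\mathcal N$ with $\Lambda_k=\Lambda$ and integers $a$, $b$, $c=a-2b$ such that $a\alpha_k-bn_k=1$ and
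\begin{enumerate}
\item[(i)] $\gcd(a,N)=\gcd(b,k)=\gcd(c,N-2k)=1$;
\item[(ii)] $\|al\|\ge2g_l$ for every $l\in\mathcal N\setminus\{k\}$ with $\Lambda_l=\Lambda$;
\item[(iii)] $\|a\|\ge\sqrt{2N/\Lambda}+1/\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Among the $k\in\mathcal N$ with $\Lambda_k=\Lambda$, choose one for which $n_k$ contains the highest power of $5$. We drop the subscript $k$. The solutions of $a\alpha-bn=1$ are given by $(a,b,c)=(a_0,b_0,c_0)+t(n,\alpha,\beta)$ with $t\in\Z$. They satisfy
\[
a\beta+2=nc,\qquad\Lambda a^2+2=n\delta,\qquad\text{where }\delta:=c-2b+nbc.
\]
Call $t$ \emph{good} if $\gcd(abc,g)=1$ and $\gcd(\delta,g)$ has no prime factor other than $5$. Since $\gcd(a,n)=\gcd(b,\alpha)=\gcd(c,\beta)=1$, a good $t$ satisfies (i).

Suppose that (ii) fails for a good $t$. Then $a\alpha_l\equiv\pm1\pmod{n_l}$, so $n_l$ divides $\Lambda a^2+2$. Thus $n_l\mid n\gcd(\delta,g)$, and our choice of $k$ forces $n_l\mid n$. It follows that the unordered pairs $\{2\alpha,\beta\}$ and $\{2\alpha_l,\beta_l\}$ agree modulo $n_l$. The second consists of least positive residues and the two have the same product, so they are equal. This gives $l=k$, a contradiction.

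It remains to find a good $t$ satisfying (iii). If $g=1$, every $t$ will do: we have $\Lambda\ge N/2$, and $\|a\|\ge3$ because neither $k$ nor $2k$ is $\pm1$ modulo $N$.

Let $g>1$, and let $\ell$ be a prime factor of $g$. Each of $a,b,c$ vanishes modulo $\ell$ for at most one class of $t$. The polynomial $\delta$ has degree at most two in $t$ and is nonzero modulo $\ell$. Indeed, if $\ell\nmid n$ then $n\delta\equiv2$ when $a\equiv0$, and if $\ell\mid n$ then $\delta$ has slope $-4\alpha$. So the number $\nu$ of good $t$ modulo $g$ satisfies
\[
\nu\ge g\prod_{\ell\mid g}(1-m_\ell/\ell),\qquad m_5=3,\quad m_\ell=5\quad(\ell\ge7).
\]
Reduce the corresponding values of $a$ to $(-N/2,N/2)$. They are distinct and congruent modulo $n$, and no two have sum zero. Hence one of them has $\|a\|\ge((\nu-1)n+1)/2$. This gives (iii) provided that
\begin{equation}\label{count}
(\nu-1)^2n\Lambda\ge8g.
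\end{equation}
If $g\nmid35$, then $g\ge11$ and $\nu/\sqrt g\ge\frac2{\sqrt5}\cdot\frac2{\sqrt7}\cdot\frac6{\sqrt{11}}>1.22$. So $\nu-1>0.9\sqrt g$, and \eqref{count} holds since $n\Lambda\ge10$. For $g=5,7,35$ we have $\nu\ge2,2,4$ respectively, so \eqref{count} holds if $n\Lambda\ge56$. Six pairs $(\alpha,\beta)$ remain. For these, the following choices are good and satisfy (iii) for each of $g=5,7,35$:
\[
\begin{array}{c|cccccc}
(\alpha,\beta)&(1,3)&(2,1)&(1,5)&(2,3)&(3,1)&(5,1)\\\hline
a&-64&43&22&-31&19&-24\\
b&-13&17&3&-9&8&-11\\
c&-38&9&16&-13&3&-2\\
\delta\bmod7&1&5&3&5&1&3
\end{array}
\]
This completes the proof.
\end{proof}

\begin{lemma}\label{lem-nat}
If $R_p(h)=e^{\gamma h}$ with $\gamma\in\Q$, then $p_1,\dots,p_{r-1}\in\NN$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem-model} and conjugation, every $Z_a$ converges. Suppose that the set $\mathcal N=\{2\le l\le r:p_{l-1}\notin\NN\}$ is nonempty. Take $k,a,b,c$ from Lemma \ref{lem-sieve} and put $\lambda=p_{k-1}$. We show that $Z_a$ diverges.

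The variance of $W(l)$ is $V_l=l(1-2l/N)$. It equals $g_l^2\Lambda_l/N$ for $2\le l\le r$, and $V_{r+1}<\frac12$. Express the variables in \eqref{Z} through a standard Gaussian vector $\xi$ with $W(k)=\sqrt{V_k}\,\xi_1$, and let $\zeta=\sqrt h\xi$. Then
\[
X:=y_k-\ii\pi b=\frac{\ii\pi}{n_k}\Bigl(1-\frac{\zeta_1}\rho\Bigr),\qquad\rho=-\frac{\ii\pi}{\sqrt{N\Lambda}}.
\]
Up to a constant, $S_\lambda(y_k)=P(X)\widetilde S(X)$, where $P$ and $\widetilde S$ are defined by \eqref{Sdef} with $\sinh X$ replaced by $X$ and by $(\sinh X)/X$. We have
\[
P(X)=\Bigl(\frac{h\partial_X/2}{\sinh(h\partial_X/2)}\Bigr)^{\lambda+1}X^\lambda.
\]
For $\lambda\in\NN$ this is N\"orlund's classical formula $B^{(\lambda+1)}_\lambda(x)=(x-1)\cdots(x-\lambda)$ for Bernoulli polynomials of higher order, and it extends to all $\lambda$ by polynomiality. So $P(X)$ is a constant multiple of $\beta(h\partial_{\zeta_1})(1-\zeta_1/\rho)^\lambda$, with $\beta$ holomorphic and nonzero for $|u|<2\pi\sqrt{V_k}$. This disc contains $\rho$, since $|\rho|/\sqrt{V_k}=\pi/(g_k\Lambda)$.

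Let $F$ be the product of $\widetilde S$ and the other factors in \eqref{Z}. We check the bounds in Lemma \ref{lem-div}. They are clear for the factors that are entire, after rescaling the linear forms.

On a closed disc at distance greater than $\delta>0$ from $\pi\ii\Z$, the coefficient of $h^m$ in $S_\mu^{\pm1}$ is $O(m!(2\pi\delta)^{-m})$ for any fixed $\mu$. For the exponent in \eqref{Sdef} this follows from Cauchy's estimates, as $\sum s_m(\mu)t^m$ converges for $|t|<2\pi$. The bound survives exponentiation, because the sum of $m_1!\cdots m_j!$ over the compositions of $m$ into $j$ positive parts is at most $m!$. The same holds for $\widetilde S$, with $0$ removed from $\pi\ii\Z$.

Consider a factor whose argument is centred at distance $\pi m/N$ from its singularities, and whose linear form has norm at most $\sqrt V$ on real vectors. It satisfies the required bound for $\varrho$ slightly larger than $|\rho|$ provided that $\pi m/N-\sqrt V|\rho|>|\rho|^2/(2\pi)$, that is,
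\begin{equation}\label{margin}
m-\sqrt{VN/\Lambda}>\frac1{2\Lambda}.
\end{equation}
There are four kinds of factors to consider.
\begin{itemize}
\item For the numerator with $l\in\mathcal N\setminus\{k\}$, the left side is $\|al\|-g_l\sqrt{\Lambda_l/\Lambda}$, and $\|al\|\ge g_l$. If $\Lambda_l<\Lambda$, it is at least $1-\sqrt{1-1/\Lambda}>1/(2\Lambda)$. If $\Lambda_l=\Lambda$, it is at least $1$ by (ii).
\item For the numerator with $l=r+1$, we have $m\ge\|a\|/2$ and $V<\frac12$, so (iii) applies.
\item For a denominator, $m=\|a\|$. We may take $V=1$, since $W(I_l)$ and $\widetilde W(I_l)$ are orthogonal with variances at most $1$. Again (iii) applies.
\item For $\widetilde S$, the left side is $N-2g_k>1$.
\end{itemize}
Thus \eqref{margin} always holds, and none of these factors vanishes at $\zeta=\rho e_1$, $h=0$.

At that point $\widetilde W$ contributes nothing, and $t\mapsto\ii ta\theta+\sqrt hW(t)$ becomes the piecewise linear function with values $0$, $\ii\pi b$, $\ii\pi a/2$ at $t=0,k,N/2$. Its slopes are $\ii\pi b/k$ and $\ii\pi c/(N-2k)$. By (i), neither the slopes nor the values at the integers $l\ne k$ in $[1,r+1]$ lie in $\pi\ii\Z$. So the entire factors do not vanish either. Hence $F(\rho e_1;0)\ne0$, and $Z_a$ diverges by Lemma \ref{lem-div}.
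\end{proof}

For the vectors that remain, the first coefficient of $R_p$ is enough.

\begin{lemma}\label{lem-vertex}
If $p\in\NN^{r-1}\times\Z$ and $c_1(p)\in\Q$, then $p=e_s$ for some $0\le s\le r$.
\end{lemma}

\begin{proof}
By \eqref{asy}, the quadratic part of $c_1$ is $\frac12p^\T\Gamma p$, where $\Gamma=H^{-1}$ and $H=K+2\diag((d_j^2-1)^{-1})$. By Lemma \ref{lem-model}, we also have
\[
p^\T\Gamma p=-\E\Bigl(\sum_{l=2}^{r+1}p_{l-1}\bigl(W(l)\cot l\theta-(W(I_l)+\ii\widetilde W(I_l))\cot\theta\bigr)\Bigr)^2.
\]
Inserting the covariances gives $\Gamma_{ij}=\frac2Nu_iv_j$ for $i\le j$, where
\[
u_i=\cot\theta-(i+1)\cot(i+1)\theta,\qquad v_j=\cot\theta+l_j\cot(j+1)\theta,\qquad l_j=\tfrac N2-j-1.
\]
Let a prime denote the substitution $\theta\mapsto2\theta$, which acts on $\Gamma$ and $H$ as a Galois automorphism, and put $\Delta=\Gamma-\Gamma'$. We have $c_1(0)=0$, and $c_1(e_s)\in\Q$ by Theorem \ref{thm-eval} and \eqref{pure}. Hence $p^\T\Gamma p-\sum_sp_s\Gamma_{ss}$ is rational, so
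\begin{equation}\label{quadric}
p^\T\Delta p-\sum_sp_s\Delta_{ss}=0.
\end{equation}

We need two properties of $\Delta$. First, it is positive definite. Let $H_0$ be the upper left block of $H$ of size $r-1$. Block inversion gives
\[
\Gamma=\diag(H_0^{-1},0)+\frac{(\Gamma e_r)(\Gamma e_r)^\T}{\Gamma_{rr}},
\]
and likewise for $\Gamma'$. For $1\le j<r$ we have $1<d_j'<d_j$, so $H_0^{-1}-(H_0')^{-1}$ is positive definite. Also $\Gamma_{rr}>0>\Gamma_{rr}'$, since $u_r'>0$ and $v_r'=-\frac12\tan\theta$. The claim follows.

Second, with the convention $\Delta_{0j}=0$,
\begin{equation}\label{mono}
\text{for $0\le i\le j\le l\le r$, the difference $\Delta_{il}-\Delta_{ij}$ is nonnegative and nondecreasing in $i$.}
\end{equation}
Indeed, $\frac N2\Delta_{ij}=u_i(v_j-2v_j')+(u_i'-2u_i)(-v_j')$. The Taylor series of the cotangent gives $u_i=\sum_{n\ge1}b_n((i+1)^{2n}-1)\theta^{2n-1}$ with $b_n>0$, so $u_i$ and $u_i'-2u_i$ are nonnegative and increasing in $i$. Furthermore,
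\[
v_j-2v_j'=\tan\theta+l_j\cot l_j\theta\qquad\text{and}\qquad-v_j'=l_j\cot2l_j\theta-\cot2\theta
\]
increase with $j$, because $x\cot x$ decreases on $(0,\pi)$. This proves \eqref{mono}.

Now put $p_0=1-\overline p$, $m=\max(-p_0,0)$ and $n=\max(-p_r,0)$. List each $s\in\{0,\dots,r\}$ exactly $\max(p_s,0)$ times, in the order $i_1\le\dots\le i_m\le k\le j_1\le\dots\le j_n$. Then $p=e_k+x$ with $x=\sum_ie_i+\sum_j(e_j-e_r)$, where $i$ and $j$ run through the two lists. Equation \eqref{quadric} becomes
\[
x^\T\Delta x+\sum_i(2\Delta_{ik}-\Delta_{ii})+\sum_j(2\Delta_{kj}-2\Delta_{kr}-\Delta_{jj}+\Delta_{rr})=0.
\]
By \eqref{mono}, the terms of the first sum are at least $\Delta_{ii}\ge0$, and those of the second are at least $(e_j-e_r)^\T\Delta(e_j-e_r)\ge0$. Hence $x=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-class}]
One direction is Theorem \ref{thm-eval}. Conversely, let $(A^{(r)},B,C)$ be modular. By Lemma \ref{lem-half}, \eqref{pure} and Lemma \ref{lem-nat}, we have $B=B(e_r-p)$ with $p_1,\dots,p_{r-1}\in\NN$ and $d_r^{p_r}\in\Qab$.

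Suppose that $p_r$ has denominator $n\ge2$. Then $x=d_r^{-1/n}=(2\sin\frac\theta2)^{1/n}$ lies in $\Qab$. It is therefore a totally real algebraic integer, and its conjugates are nonzero and smaller than $\sqrt2$ in modulus. All conjugates of the algebraic integer $x^2-1$ then lie in $(-1,1)$, which forces $x^2=1$. This is false, so $p_r\in\Z$.

Lemma \ref{lem-vertex} now gives $B=B_s$, and \eqref{asy} shows that $C$ is determined by $B$.
\end{proof}

\section{Some Byproducts and Concluding Remarks}\label{sec-remarks}

The sums of Theorem \ref{thm-eval} obey Zagier's duality $(A,B)\mapsto(A^{-1},A^{-1}B)$, which fails in general \cite{Wang-dual}. A direct computation gives
\[
A_G^{-1}=\begin{pmatrix}4K^{-1}&I\\I&I\end{pmatrix},\qquad A_G^{-1}B(w)=\begin{pmatrix}2K^{-1}w\\\frac12\one\end{pmatrix}.
\]
For the tadpole, $(K^{-1})_{ij}=\min(i,j)$. We sum over the last $r$ variables by Euler's identity and apply the Andrews--Gordon identities \cite{Andrews}. With $A=A^{(r)}$, the result is
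\[
f_{A^{-1},A^{-1}B_s,0}(q)=(-q;q)_\infty^r\,\frac{(q^{2s+2},q^{2N-2s-2},q^{2N};q^{2N})_\infty}{(q^2;q^2)_\infty},
\]
which is modular up to a power of $q$. The case $r=1$ is Zagier's fourth example.

We expect Theorem \ref{thm-class} to hold also when $3\mid r$, but we have no proof. The hypothesis enters only through the theorem of Shioda and Aoki and through Lemma \ref{lem-sieve}. In that lemma, if $3\mid g$ and $3\nmid n\alpha\beta$, then one of $a,b,c$ is always divisible by $3$. The factor $F(\rho e_1;0)$ may then vanish, so a finer analysis of the singularities would be needed.

\end{document}
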